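\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CT}{\mathop{\rm CT}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\meas}{\frac{d^2\tau}{\tau_2^2}}
\newcommand{\lm}{V_{\rm lm}}
\newcommand{\nd}{V_{\rm nd}}
\newcommand{\ch}{V_{\rm ch}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Ei}{{\tt E}}

\begin{document}

\begin{center}
{\LARGE\sc Massive Theta Lifts with Poles\\[2mm] of Arbitrary Order}

\vspace{10mm}
\hrule
\vspace{5mm}
\begin{tabular}{p{14cm}}
We evaluate the massive theta lift of a weakly holomorphic modular form, for every even lattice and every order $\kappa$ of the pole at the cusp. The Meijer G series proposed by Berg and Persson for the $j$-function diverges at every point of moduli space. We show that the lift equals the median Borel sum of this series, plus explicit terms from finitely many states. A single universal regulator carries out the summation. At large mass $\mu$, a finite piece of the series is accurate to order $e^{-\pi\mu/\kappa}$, up to a power of $\mu$. At zero mass we obtain a Rankin-Selberg unfolding formula for poles of any order.
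\end{tabular}
\vspace{5mm}
\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

A recurring way to construct automorphic forms on a large group is to transfer them from a smaller one. The most explicit transfer is the \emph{theta lift}, in which a modular form is integrated against the theta function of a lattice. Harvey and Moore \cite{HM} and Borcherds \cite{Bo} found that the integral can be defined even when the modular form has a pole at the cusp. This is the source of the infinite product expansions of many automorphic forms on orthogonal groups.

In string theory the same integrals are one-loop threshold corrections \cite{DKL}, and the pole is the unphysical tachyon of the heterotic string. When there is no pole, the Rankin-Selberg-Zagier (RSZ) method \cite{Za,AFP1} reduces the integral to a sum over level-matched states, with T-duality manifest in every step. A pole makes the integrand grow exponentially, and the method in its usual form breaks down \cite{AFP1}.

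Berg and Persson \cite{BP} introduced a one-parameter deformation, the \emph{massive theta lift}
\be \label{intro1}
\int_{SL(2,\mathbb Z)\backslash\mathbb H} f(\tau)\,\Theta(\tau)\,\cE_{s,\mu}(\tau)\,\meas \; .
\ee
Here $\Theta$ is a Siegel-Narain theta function and $\cE_{s,\mu}$ is the massive Eisenstein series, which originates in plane-wave backgrounds \cite{BGG,BBG}. They considered signature $(2,2)$ with $f=1$ and $f=j$, and in both cases unfolded \eqref{intro1} to a series of Meijer G functions. For $f=1$ the series converges. For $f=j$ there is a difficulty. The coefficients of $j$ grow like $e^{4\pi\sqrt m}$, while the G functions only decay like $e^{-{\rm const}\cdot m^{1/3}}$. We will prove that the series diverges for all moduli and all $s,\mu>0$, so it does not by itself evaluate the lift.

Our goal is to evaluate \eqref{intro1} exactly, for any even lattice of any signature $(b^+,b^-)$ and any weakly holomorphic $f$ of the matching weight. Let $\sigma_\mu$ be the seed of $\cE_{s,\mu}$, and let $a_vy^{b^-/2}e^{-4\pi h_vy}$ be the decaying level-matched terms of $f\Theta$ at height $y=\tau_2$. The main result is that the regularized integral \eqref{intro1} equals
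\be \label{intro2}
\lim_{\delta\to0^+}\sum_v a_v\int_0^\infty y^{b^-/2-2}\,e^{-4\pi h_vy}\,\sigma_\mu(y)\,
\frac{\cos(\pi\delta/y)}{\Gamma(1+\delta/y)}\,dy\;+\;\Pi \; .
\ee
The series converges absolutely for each $\delta>0$. The regulator depends neither on $f$ nor on the lattice, and setting $\delta=0$ term by term gives back the Meijer G series. The term $\Pi$ is given in closed form in \eqref{Pi}. It comes from finitely many states, and at generic points it does not depend on the moduli. The limit in \eqref{intro2} is a median Borel sum with respect to $\mu$, and we locate the possible singularities of the Borel transform in a half-plane. We also prove that the divergent series, cut off at the right place, approximates the lift with an exponentially small error. The formula extends to $\mu=0$, where to our knowledge it is new for poles of general order.

Several earlier ideas enter. Unfolding against a Gaussian sum goes back to McClain and Roth \cite{MR} and O'Brien and Tan \cite{OT}, and underlies the expansions near a cusp in \cite{HM,Bo}. Cardella \cite{Ca} used it as a substitute for the RSZ method, and considered growth $e^{\pi\beta\tau_2}$ with $\beta<1$. A pole of order $\kappa$ corresponds to $\beta=2\kappa$. Angelantonj, Florakis and Pioline \cite{AFP1,AFP2} treat massless lifts with poles by unfolding against $f$ instead. Applied to \eqref{intro1}, as sketched in \cite{BP}, this brings in all Fourier modes of $\cE_{s,\mu}$ and all lattice vectors. A different approach to growing integrands is the Rademacher expansion of \cite{BCEHM}. Median Borel summation has been applied to Poincar\'e series and modular invariant correlators in \cite{DK,DT}. The factor $1/\Gamma(1+\delta/y)$ is Mittag-Leffler's classical summation factor \cite{Ha}, and we add the cosine in order to pass on both sides of the real singularities. Finally, $\cE_{s,\mu}$ was recently obtained from an $SL(3)$ Eisenstein series \cite{BP2}, which addresses a different question raised in \cite{BP}.

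The plan is the following. Section \ref{prelim} describes the integrands and writes the massive Eisenstein series as an average of Gaussian Poincar\'e series. In section \ref{borel} we continue the Borel transform and deduce that the unfolded series diverges. Section \ref{general} contains the exact formula and the large-mass approximation. We specialize to the constant function and the $j$-function in section \ref{examples}, and close with some open questions in section \ref{conclusions}. Two estimates are deferred to the appendices.

\section{Massive Eisenstein series and integrands with poles}
\label{prelim}

Here we fix a class of integrands that contains all theta lifts of weakly holomorphic forms, and collect the properties of $\cE_{s,\mu}$ that we need.

\subsection{The integrands}

We write $\tau=\tau_1+i\tau_2$, $q=e^{2\pi i\tau}$, $d^2\tau=d\tau_1d\tau_2$ and $\Gamma=SL(2,\mathbb Z)$, with $-1\in\Gamma_\infty$. The standard fundamental domain is $\cF$, and $\cF_L$ is its part with $\tau_2\le L$. The notation $X\ll Y$ means $|X|\le{\rm const}\cdot Y$. The letters $A$ and $\eta$ stand for a large and a small positive constant, which may change from line to line.

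Fix $\kappa>0$. We say that a $\Gamma$-invariant function $F$ has \emph{pole order at most $\kappa$} if it is a sum over ``states'' $v$,
\be \label{states}
F(\tau)=\sum_v a_v\,\tau_2^{\alpha_v}\,q^{h_v}\bar q^{\,\bar h_v}\;,\qquad
h_v\ge-\kappa\,,\quad \bar h_v\ge0\,,\quad n_v:=h_v-\bar h_v\in\mathbb Z\;,
\ee
where the $\alpha_v$ take finitely many real values and, with $e_v=1+\kappa+h_v+\bar h_v$,
\be \label{growth}
\#\{v:e_v\le X\}\ll X^A\;,\qquad a_v\ll e_v^A\exp\Big(4\pi\sqrt{\kappa\max(h_v,0)}\Big)\;.
\ee
On $\cF$ we then have $F\ll\tau_2^Ae^{2\pi\kappa\tau_2}$. A point with $\tau_2\le1$ is equivalent to a point of $\cF$ of height at most $1/\tau_2$, so
\be \label{Fsmall}
F(\tau)\ll\tau_2^{-A}e^{2\pi\kappa/\tau_2}\qquad(\tau_2\le1)\;.
\ee

The main example is the following. Let $\Lambda$ be an even lattice of signature $(b^+,b^-)$, with quadratic form $Q$ and dual lattice $\Lambda^*$. A point of moduli space is an orthogonal splitting $\lambda=\lambda_++\lambda_-$ into positive and negative parts. Let $f$ be a weakly holomorphic modular form of weight $(b^--b^+)/2$ for the dual Weil representation, with components $f_\lambda=\sum_{m\ge-\kappa}c_\lambda(m)q^m$ labelled by $\Lambda^*/\Lambda$. By the transformation law of the theta function (\cite{Bo}, Theorem 4.1), the function
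\be \label{fTheta}
F=f\Theta:=\tau_2^{b^-/2}\sum_{\lambda\in\Lambda^*}f_\lambda(\tau)\,q^{Q(\lambda_+)}\bar q^{\,-Q(\lambda_-)}
\ee
is $\Gamma$-invariant. It has the form \eqref{states} with
\be
v=(\lambda,m)\,,\quad a_v=c_\lambda(m)\,,\quad \alpha_v=b^-/2\,,\quad h_v=m+Q(\lambda_+)\,,\quad\bar h_v=-Q(\lambda_-)\;.
\ee
The count in \eqref{growth} is clear. Since the Weil representation is unitary, $f$ itself obeys \eqref{Fsmall}. Computing $c_\lambda(m)$ for large $m$ at height $\sqrt{\kappa/m}$ gives $c_\lambda(m)\ll m^Ae^{4\pi\sqrt{\kappa m}}$, and $m\le h_v$ then gives the second condition in \eqref{growth}.

Four sets of states will play a role:
\be
\begin{array}{ll}
\lm=\{h_v=\bar h_v>0\} & \mbox{level-matched massive states,}\\
\nd=\{h_v+\bar h_v\le0\} & \mbox{non-decaying states,}\\
V_0=\{h_v=\bar h_v=0\} & \mbox{massless states,}\\
\ch=\{h_v<0,\ \bar h_v=0\} & \mbox{chiral polar states.}
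\end{array}
\ee
The set $\nd$ is finite and contains $V_0$ and $\ch$. The states of $\nd$ outside $V_0$ have $n_v<0$. For $v\in\ch$ we put $N_v=-h_v$, an integer between $1$ and $\kappa$.

\subsection{Gaussian Poincar\'e series}

The \emph{massive Eisenstein series} \cite{BBG,BP} is $\cE_{s,\mu}(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\sigma_\mu(\im\gamma\tau)$, with seed
\be \label{seed}
\sigma_\mu(y)=\frac{2\pi^s}{\Gamma(s)}(\mu y)^{s/2}K_s\big(2\pi\sqrt{\mu/y}\big)=\int_0^\infty w(t)\,e^{-\pi t/y}\,dt\;,\qquad
w(t)=\frac{\pi^s}{\Gamma(s)}\,t^{s-1}e^{-\pi\mu/t}\;.
\ee
At $\mu=0$ the integral gives $\sigma_0(y)=y^s$, the seed of the ordinary Eisenstein series $E_s$. Throughout the paper, either $\mu>0$ and $\re s>0$, or $\mu=0$ and $\re s$ exceeds a constant that depends only on $F$.

By \eqref{seed} we have
\be \label{Pt}
\cE_{s,\mu}=\int_0^\infty w(t)P_t\,dt\;,\qquad P_t(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e^{-\pi t/\im\gamma\tau}\qquad(\re t>0)\;.
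\ee
The series $P_t$ is a Gaussian sum over the pairs $\pm x$ of primitive vectors in the lattice $(\mathbb Z\tau+\mathbb Z)/\sqrt{\tau_2}$, which has covolume one. At most $1+\pi r$ such pairs have $|x|^2\le r$. Indeed, if there are two or more, then vectors that are consecutive in angle span disjoint triangles of area at least $1/2$ inside the disc. Hence $P_t\le1+1/t$ for $t>0$. On $\cF$ every vector has $|x|^2\ge1/\tau_2$, so
\be \label{Pbound}
|P_t(\tau)|\le\Big(1+\frac2{\re t}\Big)e^{-\pi\,\re t/(2\tau_2)}\qquad(\tau\in\cF)\;.
\ee
In particular \eqref{Pt} converges absolutely and grows polynomially at the cusp. Poisson summation over each residue class $d$ modulo $c$ gives the Fourier expansion
\be \label{PFourier}
P_t(\tau)=e^{-\pi t/\tau_2}+\sum_{n\in\mathbb Z}p_n(t,\tau_2)\,e^{2\pi in\tau_1}\;,\qquad
p_n(t,y)=\sqrt{\frac yt}\,\sum_{c\ge1}\frac{S(0,n;c)}c\,e^{-\pi y\,(c^2t+n^2/(c^2t))}\;.
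\ee
Here $S(0,n;c)$ is the Ramanujan sum. It is even in $n$ and satisfies $|S(0,n;c)|\le c$.

\subsection{The regularized transform}

We regularize as in \cite{HM,Bo}:
\be \label{Rdef}
R_\mu(F,s)=\CT_{\epsilon=0}\ \lim_{L\to\infty}\int_{\cF_L}F(\tau)\,\cE_{s,\mu}(\tau)\,\tau_2^{-\epsilon}\,\meas\;.
\ee
The limit is taken for large $\re\epsilon$ and continued meromorphically, and CT is the constant term of the Laurent series. That this is possible will be part of the result. For $F=f\Theta$, \eqref{Rdef} is the massive theta lift of $f$.

To isolate the growth at the cusp we write, on $\cF$,
\be \label{split}
F=F^\circ+{\bf 1}_{\tau_2>1}\sum_{v\in\nd}a_v\,\tau_2^{\alpha_v}q^{h_v}\bar q^{\,\bar h_v}\;,
\ee
so that $F^\circ\ll e^{-\eta\tau_2}$. By \eqref{Pbound}, the function
\be \label{Bcirc}
\cB^\circ(t)=\int_\cF F^\circ P_t\,\meas\ \ll\ \Big(1+\frac1{\re t}\Big)e^{-\eta\sqrt{\re t}}
\ee
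is holomorphic for $\re t>0$. Each non-decaying state pairs with a single Fourier mode in \eqref{PFourier}, which produces
\be \label{Iv}
I_v(t,\epsilon):=\int_1^\infty y^{\alpha_v-2-\epsilon}e^{-2\pi(h_v+\bar h_v)y}\,p_{n_v}(t,y)\,dy
=\sum_{c\ge1}\frac{S(0,n_v;c)}{c\sqrt t}\,\Ei_{3/2-\alpha_v+\epsilon}\big(\pi D_v(c^2t)\big)\;.
\ee
Here $\Ei_\nu(\zeta)=\int_1^\infty y^{-\nu}e^{-\zeta y}dy$ is the exponential integral, and
\be \label{Dv}
D_v(t)=t+\frac{n_v^2}t+2(h_v+\bar h_v)=\Big(\sqrt t-\frac{|n_v|}{\sqrt t}\Big)^2+4\bar h_v=\frac{(t-t_v^+)(t-t_v^-)}t\;,
\ee
with
\be
t_v^\pm=\Big(\sqrt{-h_v}\pm i\sqrt{\bar h_v}\Big)^2\;.
\ee
On the positive axis $D_v\ge0$, and $D_v$ has a zero there only if $v$ is chiral. The zero is then at $t=N_v\le\kappa$.

\section{The level-matched series and its Borel transform}
\label{borel}

We now look at the series that formal unfolding produces. Its Borel transform turns out to converge in one region and to continue, with explicit singularities, to a larger one.

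\subsection{Formal unfolding}

If we unfold \eqref{Rdef} against $\cE_{s,\mu}$ without regard to convergence, the massive level-matched states give $\sum_{v\in\lm}a_v\cG_v$, where for $\mu>0$
\be \label{Gv}
\cG_v=\int_0^\infty y^{\alpha_v-2}e^{-4\pi h_vy}\sigma_\mu(y)\,dy
=\frac{(\pi^2\mu)^s}{\Gamma(s)}\,(4\pi h_v)^{1-\alpha_v}\,G^{3,0}_{0,3}\big(0,\alpha_v-1,-s;\,4\pi^3\mu h_v\big)\;.
\ee
We use $G^{3,0}_{0,3}(b_1,b_2,b_3;z)=\frac1{2\pi i}\int\prod_k\Gamma(b_k+u)\,z^{-u}du$, with the contour to the right of all poles. The second equality follows by integrating the Mellin-Barnes representation
\[
\sigma_\mu(y)=\frac{(\pi^2\mu)^s}{\Gamma(s)}\,\frac1{2\pi i}\int\Gamma(u)\Gamma(u-s)\Big(\frac y{\pi^2\mu}\Big)^udu
\]
over $y$. For $\alpha_v=1$, \eqref{Gv} is the summand found in \cite{BP}.

By \eqref{seed}, $\cG_v=\int_0^\infty w(t)k_v(t)\,dt$ with
\be \label{kv}
k_v(t)=\int_0^\infty y^{\alpha_v-2}e^{-4\pi h_vy-\pi t/y}dy=2\Big(\frac t{4h_v}\Big)^{(\alpha_v-1)/2}K_{\alpha_v-1}\big(4\pi\sqrt{h_vt}\big)\;.
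\ee
In the variable $1/t$, integration against $w$ is a Laplace transform with parameter $\pi\mu$. We therefore call
\be \label{Bdef}
\cB(t)=\sum_{v\in\lm}a_v\,k_v(t)
\ee
the \emph{Borel transform} of the level-matched series. The $h_v$ in $\lm$ are bounded away from zero, so for $\re t>0$ the usual bounds on $K_\nu$ and \eqref{growth} give
\be \label{kbound}
a_vk_v(t)\ll\big(h_v+|t|+|t|^{-1}\big)^A\exp\Big(-4\pi\sqrt{h_v}\,\big(\re\sqrt t-\sqrt\kappa\,\big)\Big)\;.
\ee
Thus \eqref{Bdef} converges absolutely when $\re\sqrt t>\sqrt\kappa$. For $\re t>\kappa$, the sum over $v$ and the integral over $y$ converge absolutely together.

\subsection{Analytic continuation}

\noindent{\bf Theorem 1.} {\it For real $t>\kappa$,
\be \label{Bcont}
\cB(t)=\cB^\circ(t)+\sum_{v\in\nd}a_v\,I_v(t,0)-\sum_{v\in V_0}a_v\,\Ei_{\alpha_v}(\pi t)\;.
\ee
Consequently $\cB$ continues analytically along every path in $\re t>0$ that avoids the points $t_v^\pm/c^2$, with $v\in\nd$ and $c\ge1$.}

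\medskip
\noindent{\it Proof.} Take $t>2\kappa$ and compute $\int_{\cF_L}FP_t\,d^2\tau/\tau_2^2$ in two ways. Unfolding gives the integral of $Fe^{-\pi t/\tau_2}$ over the strip $\tau_2\le L$ with Zagier's holes removed. The holes lie below $\tau_2=1/L$, and by \eqref{Fsmall} the integrand is absolutely integrable near $\tau_2=0$. Filling in the holes therefore costs $o(1)$ as $L\to\infty$. The $\tau_1$ integral then selects $n_v=0$, and we get
\[
\cB(t)+\sum_{v\in V_0}a_v\int_0^Ly^{\alpha_v-2}e^{-\pi t/y}dy+o(1)\;.
\]
If we insert \eqref{split} and \eqref{PFourier} instead, we get
\[
\cB^\circ(t)+\sum_{v\in V_0}a_v\int_1^Ly^{\alpha_v-2}e^{-\pi t/y}dy+\sum_{v\in\nd}a_vI_v(t,0)+o(1)\;,
\]
where $I_v$ converges because $D_v(c^2t)>0$ for all $c$. Since $\int_0^1y^{\alpha-2}e^{-\pi t/y}dy=\Ei_\alpha(\pi t)$, this is \eqref{Bcont} for $t>2\kappa$. Both sides are analytic for $t>\kappa$.

The function $\Ei_\nu(\zeta)=\zeta^{\nu-1}\int_\zeta^\infty x^{-\nu}e^{-x}dx$ continues along any path that avoids $\zeta=0$. Along a compact path in $\re t>0$, all but finitely many $c$ have $\re D_v(c^2t)\ge\eta c^2$, and these terms form a uniformly convergent series. The second claim now follows from \eqref{Dv}. \hfill$\square$

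\medskip
The singular points lie on finitely many rays. Fix $0<\vartheta\le\pi/8$ such that $2\vartheta<\arg t_v^+$ for all $v\in\nd$ with $\bar h_v>0$. Then the two sectors
\be
\cT_\pm=\{t:\ 0<\pm\arg t\le2\vartheta\}
\ee
contain none of them. We write $\cB^\pm$ and $I_v^\pm$ for the continuations to $\cT_\pm$ from large real $t$. Appendix \ref{bounds} shows that
\be \label{Bbound}
\cB^\pm(t)\ll|\arg t|^{-A}\big(1+|t|^{-A}\big)\,e^{-\eta\sqrt{|t|}}\qquad(t\in\cT_\pm)\;.
\ee
We can therefore define the two \emph{lateral Borel sums}
\be \label{Spm}
\cS_\pm=\int_0^{e^{\pm i\vartheta}\infty}w(t)\,\cB^\pm(t)\,dt\;.
\ee
Their average is what we call the \emph{median Borel sum}. It is determined by the level-matched states alone.

\subsection{Divergence of the unfolded series}

\noindent{\bf Theorem 2.} {\it Let $F=f\Theta$ with $b^-\ge1$ and $c_0(-\kappa)\ne0$, and let $s,\mu>0$. Then at every point of moduli space the series $\sum_{v\in\lm}a_v\cG_v$ diverges. More precisely, after terms with equal $h_v$ are combined, the terms are unbounded.}

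\medskip
\noindent{\it Proof.} Let $t$ decrease to $\kappa$ in \eqref{Bcont}. A term can be unbounded only if $v\in\ch$ and $N_v=c^2\kappa$. This forces $c=1$ and $h_v=-\kappa$, hence $\lambda=0$ and $m=-\kappa$. That one term is $c_0(-\kappa)\,t^{-1/2}\,\Ei_\nu(\pi D_v(t))$ with $\nu=(3-b^-)/2\le1$, and it does tend to infinity. So $\cB$ is unbounded near $t=\kappa$.

Let $a(h)$ be the sum of the $a_v$ with $v\in\lm$ and $h_v=h$, and let $\cG(h)$ be the common value of $\cG_v$. The integrand in \eqref{Gv} is positive. Keeping only $h^{-2/3}\le y\le2h^{-2/3}$ shows that $\cG(h)\ge e^{-Ch^{1/3}}$ for large $h$, with some constant $C$. If $a(h)\cG(h)$ were bounded, we would have $a(h)\ll e^{Ch^{1/3}}$. Then \eqref{Bdef}, grouped by $h$, would converge uniformly near $t=\kappa$, which is a contradiction. \hfill$\square$

\section{The massive theta lift in general}
\label{general}

In this section we show that the median Borel sum gives the transform \eqref{Rdef} up to explicit terms. We then compute that sum without any analytic continuation, and finally consider large mass.

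\subsection{Borel sum and polar terms}

The explicit terms are built from two meromorphic functions of an auxiliary variable $\rho$:
\begin{align}
\cZ(\rho)&=\frac{\Gamma(1-\rho)\,\Gamma(1-\rho-s)}{\Gamma(s)}\,(\pi^2\mu)^{s+\rho-1}\;,\label{Zdef}\\
\cK_N(\rho)&=-\frac{\pi^s}{\Gamma(s)}\,(4\pi)^{1-\rho}N^{s-\rho}\cos(\pi\rho)\,\Gamma(1-\rho)
\sum_{c\ge1}\frac{S(0,N;c)}{c^{2s}}\,e^{-x_c}\,\Psi(2-2\rho,\,2-\rho-s;\,x_c)\;.\label{Kdef}
\end{align}
Here $x_c=\pi\mu c^2/N$, and $\Psi$ is the Kummer $U$ function, renamed to avoid a clash with the modulus $U$. For $\re a>0$ it is given by
\be \label{Psi}
\Gamma(a)\,\Psi(a,b;x)=\int_0^\infty r^{a-1}(1+r)^{b-a-1}e^{-xr}dr\;.
\ee
For $x>0$ it is entire in $a$ and $b$, and it is polynomially bounded as $x\to\infty$, locally uniformly in $a$ and $b$ (\cite{DLMF}, chapter 13). So for $\mu>0$ the sum over $c$ has Gaussian decay. For $\mu=0$ we set $\cZ=0$. The integral \eqref{Psi} is then a beta function, and
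\be \label{Kzero}
\cK_N(\rho)\Big|_{\mu=0}=-(4\pi)^{1-\rho}N^{s-\rho}\cos(\pi\rho)\,\Gamma(1-\rho)\,
\frac{\sum_{d|N}d^{1-2s}}{\xi(2s)}\,\frac{\Gamma(s+\rho-1)}{\Gamma(s-\rho+1)}\;,
\ee
where $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.

\medskip
\noindent{\bf Theorem 3.} {\it Let $F$ have pole order at most $\kappa$. Then $R_\mu(F,s)$ exists, and
\be \label{exact}
R_\mu(F,s)=\tfrac12(\cS_++\cS_-)+\Pi\;,
\ee
where}
\be \label{Pi}
\Pi=\sum_{v\in V_0}a_v\CT_{\rho=\alpha_v}\cZ(\rho)+\sum_{v\in\ch}a_v\CT_{\rho=\alpha_v}\cK_{N_v}(\rho)\;.
\ee

\noindent{\it Proof.} For large $\re\epsilon$ we insert \eqref{split}, \eqref{Pt} and \eqref{PFourier} in \eqref{Rdef}, and integrate over $\tau_1$ first where $\tau_2>1$. The limit $L\to\infty$ is
\be \label{three}
\int_\cF F^\circ\cE_{s,\mu}\,\tau_2^{-\epsilon}\,\meas
+\sum_{v\in V_0}a_v\int_1^\infty y^{\alpha_v-2-\epsilon}\sigma_\mu(y)\,dy
+\sum_{v\in\nd}a_v\int_0^\infty w(t)\,I_v(t,\epsilon)\,dt\;.
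\ee
To justify the interchanges, note that $D_v(c^2t)\ge\max(0,c^2t-2\kappa)$. So whenever $\re(3/2-\alpha_v+\epsilon)>1$, the expression \eqref{Iv} with absolute values inserted is $\ll t^{-1/2}\sum_ce^{-\pi c^2t}$, which is integrable against $|w|$. We now continue each term of \eqref{three} to $\epsilon=0$ separately, writing $\rho=\alpha_v-\epsilon$.

\smallskip
{\bf Case 1: terms that are regular at $\epsilon=0$.} The first term is entire in $\epsilon$, with value $\int_0^\infty w\,\cB^\circ dt$ at $\epsilon=0$. By appendix \ref{bounds}, the terms of the last sum with $v\notin\ch$ are also holomorphic up to and including $\epsilon=0$. By \eqref{Bcirc} and the same appendix, each of these $t$ integrals can be rotated to either of the rays $\arg t=\pm\vartheta$.

\smallskip
{\bf Case 2: the middle sum.} Let $\mu>0$. For $\re\rho$ sufficiently negative, \eqref{seed} gives
\[
\int_0^\infty y^{\rho-2}\sigma_\mu(y)\,dy=\Gamma(1-\rho)\int_0^\infty w(t)\,(\pi t)^{\rho-1}dt=\cZ(\rho)\;.
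\]
Subtracting the range $y\le1$, we find
\be \label{case2}
\int_1^\infty y^{\rho-2}\sigma_\mu(y)\,dy=\cZ(\rho)-\int_0^\infty w(t)\,\Ei_\rho(\pi t)\,dt\;.
\ee
The last integral is entire in $\rho$, and it too can be rotated. For $\mu=0$ the left side continues to $-1/(\rho+s-1)$. Near $\rho=\alpha_v$ this agrees with \eqref{case2} for $\cZ=0$.

\smallskip
{\bf Case 3: chiral states.} Let $v\in\ch$ and $N=N_v$. Then $D_v=u^2$ with $u(t)=\sqrt t-N/\sqrt t$. Put $\beta=1-2\rho$, so that the exponential integral in \eqref{Iv} has order $1+\beta/2$. Take $\re\beta>0$ and $\beta\notin2\mathbb Z$. By \cite{DLMF}, section 8.19,
\be \label{Eseries}
\Ei_{1+\beta/2}(\pi u^2)=\Gamma(-\beta/2)\,(\pi u^2)^{\beta/2}+\big(\mbox{entire function of }u^2\big)\;.
\ee
In $I_v$ on the positive axis, $(u^2)^{\beta/2}$ means $|u|^\beta$. On $\cT_\pm$ we have $\pm\im u>0$. So where $u<0$, the boundary value of $I_v^\pm$ contains $e^{\pm i\pi\beta}|u|^\beta$ instead. For $t>0$ this gives
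\be \label{jump}
I_v=\frac{I_v^++I_v^-}2+(1-\cos\pi\beta)\,\Gamma(-\beta/2)\,\pi^{\beta/2}\sum_{c^2t<N}\frac{S(0,N;c)}{c\sqrt t}\,|u(c^2t)|^\beta\;.
\ee
We integrate against $w$. By appendix \ref{bounds}, the integrals of $I_v^\pm$ can be rotated to $\arg t=\pm\vartheta$, where they continue holomorphically to $\epsilon=0$.

In the remaining sum we substitute $t=N/(c^2(1+r))$. Then $|u(c^2t)|=\sqrt N\,r/\sqrt{1+r}$, and \eqref{Psi} gives
\[
\frac1c\int_0^{N/c^2}t^{s-3/2}e^{-\pi\mu/t}\,|u(c^2t)|^\beta dt
=\frac{N^{s-\rho}}{c^{2s}}\,e^{-x_c}\,\Gamma(1+\beta)\,\Psi(2-2\rho,\,2-\rho-s;\,x_c)\;.
\]
The reflection and duplication formulas for the gamma function give
\[
(1-\cos\pi\beta)\,\Gamma(-\beta/2)\,\Gamma(1+\beta)\,\pi^{\beta/2}=-(4\pi)^{1-\rho}\cos(\pi\rho)\,\Gamma(1-\rho)\;.
\]
The last term of \eqref{jump} therefore integrates to $\cK_N(\rho)$.

\smallskip
Every term of \eqref{three} has now been continued to $\epsilon=0$. The constant terms of $\cZ$ and $\cK_N$ make up $\Pi$. What is left is the average over the two rays of the integral of
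\[
w(t)\Big(\cB^\circ(t)+\sum_{v\in\nd}a_vI_v^\pm(t,0)-\sum_{v\in V_0}a_v\Ei_{\alpha_v}(\pi t)\Big)\;.
\]
By Theorem 1 this is $w\,\cB^\pm$. \hfill$\square$

\medskip
For theta lifts, \eqref{Pi} simplifies in two ways. If $b^-$ is odd, then $\cos(\pi\rho)$ vanishes at $\rho=b^-/2$ while the other factors of $\cK_N$ are regular, so the chiral states drop out. Moreover, all states in $V_0$ and $\ch$ have $\lambda_-=0$, and for $b^-\ge1$ and generic moduli this forces $\lambda=0$. At such points $\Pi$ is a constant determined by the coefficients $c_0(m)$ with $m\le0$, and the entire moduli dependence sits in the Borel sum.

\subsection{A universal regulator}

The definition \eqref{Spm} uses $\cB$ outside the region where its series converges. This can be avoided. For $\delta>0$ put
\be \label{Gdelta}
\chi_\delta(y)=\frac{\cos(\pi\delta/y)}{\Gamma(1+\delta/y)}\;,\qquad
\cG_v^\delta=\int_0^\infty y^{\alpha_v-2}e^{-4\pi h_vy}\,\sigma_\mu(y)\,\chi_\delta(y)\,dy\;.
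\ee

\noindent{\bf Theorem 4.} {\it Let $F$ have pole order at most $\kappa$. The series $\sum_{v\in\lm}a_v\cG_v^\delta$ converges absolutely for every $\delta>0$, and}
\be \label{main}
R_\mu(F,s)=\sum_{v\in\lm}a_v\,\cG_v^\delta+\Pi+O(\delta)\qquad(\delta\to0^+)\;.
\ee

\noindent{\it Proof.} We write $\chi_\delta$ as the average of $\chi_\delta^\pm(y)=e^{\mp i\pi\delta/y}/\Gamma(1+\delta/y)$. By Theorem 3 it is enough to show that the series with $\chi_\delta^\pm$ in place of $\chi_\delta$ equals $\cS_\pm+O(\delta)$. We treat the upper sign, and the lower one is its mirror image.

For fixed $\delta$ we have $\chi_\delta^+(y)\ll e^{-\pi T/y}$ for every $T>0$. The integral \eqref{seed} can be rotated to $\arg t=\vartheta$, and with absolute values inserted it is $\ll1+y^{\re s}$. Together with \eqref{kbound}, these two facts give absolute convergence and allow us to write the regulated series as
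\be \label{Bdelta}
\int_0^{e^{i\vartheta}\infty}w(t)\,\cB_\delta(t)\,dt\;,\qquad
\cB_\delta(t)=\sum_{v\in\lm}a_v\int_0^\infty y^{\alpha_v-2}e^{-4\pi h_vy-\pi t/y}\,\chi_\delta^+(y)\,dy\;.
\ee

For real $b$, let $C_b$ be the contour that runs along straight lines from $+\infty-\frac{3\pi i}4$ to $b-\frac{3\pi i}4$, then to $b+\frac{3\pi i}4$, and then to $+\infty+\frac{3\pi i}4$. In the variable $e^\omega$ it is a Hankel contour, so
\be \label{Hankel}
\frac1{\Gamma(1+x)}=\frac1{2\pi i}\int_{C_b}e^{e^\omega}e^{-x\omega}\,d\omega\;.
\ee
The factor $e^{e^\omega}$ decays doubly exponentially along the two horizontal lines. We apply \eqref{Hankel} with $x=\delta/y$ and first choose $b>\pi\kappa/\delta$. Then
\be \label{smear}
\cB_\delta(t)=\frac1{2\pi i}\int_{C_b}e^{e^\omega}\,\cB^+(t_\omega)\,d\omega\;,\qquad t_\omega=t+\frac\delta\pi(\omega+i\pi)\;,
\ee
since $\re t_\omega>\kappa$ and all sums and integrals converge absolutely.

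Now let $b_0=2\pi\cot\vartheta$. If $\re\omega\ge b_0$ and $|\im\omega|\le3\pi/4$, then
\[
\eta/|\omega|\le\arg(\omega+i\pi)\le\vartheta\;.
\]
Since $\arg t=\vartheta$, the whole segment from $t$ to $t_\omega$ obeys the same bounds on its argument, and has modulus at least $|t|$. In particular it lies in $\cT_+$. So we may replace $b$ in \eqref{smear} by $b_0$, which does not depend on $\delta$.

Cauchy's estimate on discs of radius $\frac12|t|\sin\arg t$ shows that the derivative of $\cB^+$ also satisfies \eqref{Bbound} for $0<\arg t\le\vartheta$, with new constants. Hence on $C_{b_0}$
\[
\cB^+(t_\omega)-\cB^+(t)\ll\delta\,|\omega|^A\big(1+|t|^{-A}\big)e^{-\eta\sqrt{|t|}}\;.
\]
Using \eqref{Hankel} at $x=0$, we obtain $\cB_\delta(t)-\cB^+(t)\ll\delta\,(1+|t|^{-A})e^{-\eta\sqrt{|t|}}$. Inserting this in \eqref{Bdelta} completes the proof. \hfill$\square$

\medskip
For $F=f\Theta$ this is the formula \eqref{intro2}. For $\mu=0$ it expresses the RSZ transform through the constant Fourier mode of $F$ and the terms \eqref{Kzero}, with no restriction on $\kappa$.

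\subsection{Large mass}

Although the unregulated series diverges, its first terms give a very good approximation when $\mu$ is large. At large argument, $G^{3,0}_{0,3}$ behaves as a power of $z$ times $e^{-3z^{1/3}}$. Up to powers, the bound on $a_v\cG_v$ that follows from \eqref{growth} is therefore
\be \label{size}
\exp\Big(4\pi\sqrt{\kappa h_v}-3\pi(4\mu h_v)^{1/3}\Big)\;.
\ee
This decreases until $h_v=\mu^2/(4\kappa^3)$, where it equals $e^{-\pi\mu/\kappa}$. The next statement, proved in appendix \ref{truncation}, says that stopping there gives an error of the same size.

\medskip
\noindent{\bf Theorem 5.} {\it Fix $F$ of pole order at most $\kappa$ and fix $s$ with $\re s>0$. There is a constant $A$ such that, for $\mu\ge1$,}
\be \label{trunc}
R_\mu(F,s)=\sum_{v\in V_0}a_v\CT_{\rho=\alpha_v}\cZ(\rho)
+\sum_{\substack{v\in\lm\\ h_v\le\mu^2/(4\kappa^3)}}a_v\,\cG_v+O\big(\mu^Ae^{-\pi\mu/\kappa}\big)\;.
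\ee

Let $h_1$ be the smallest $h_v$ in $\lm$. By \eqref{size} and \eqref{trunc}, the lift minus its massless term is $O(\mu^Ae^{-3\pi(4\mu h_1)^{1/3}})$. So the exponential suppression emphasized in \cite{BP} survives in the presence of a pole, as a statement about large $\mu$.

\section{The constant function and the $j$-function}
\label{examples}

We now return to the examples of \cite{BP}, for the Narain lattice of any signature $(d,d)$. In their notation $\lambda=(k,n)$, $Q(\lambda)=\langle k,n\rangle$ and $\cM=2Q(\lambda_+)-2Q(\lambda_-)$. A state $(\lambda,m)$ is level-matched when $\langle k,n\rangle=-m$, and then $4h_v=\cM+2m$. We take $\mu>0$ unless stated otherwise.

\subsection{The constant function}

For $f=1$ there are no chiral polar states, and all $a_v$ equal one. Since $\chi_\delta$ is bounded uniformly in $\delta$, we can let $\delta\to0$ in \eqref{main} term by term:
\be
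R_\mu(\Theta_{d,d},s)=\sum_{v\in\lm}\cG_v+\CT_{\rho=d/2}\cZ(\rho)\;.
\ee
For $d=2$ the sum is the series of \cite{BP} over the nonzero vectors. To evaluate the second term at $d=2$ and $s=1$, we use $\cZ(1-\epsilon)=-\Gamma(1+\epsilon)^2(\pi^2\mu)^{1-\epsilon}/(\epsilon^2(1-\epsilon))$ and find
\be \label{Z1}
\CT_{\rho=1}\cZ(\rho)\Big|_{s=1}=-\frac{\pi^2\mu}2\Big[\big(\log(\pi^2\mu)+2\gamma_E-1\big)^2+1+\frac{\pi^2}3\Big]\;,
\ee
where $\gamma_E$ is Euler's constant. This agrees with the cutoff-independent part of the ``massive pole'' in section 4.4 of \cite{BP}.

\subsection{The $j$-function}

Let $j=\sum_{m\ge-1}c(m)q^m$, with $c(0)$ left arbitrary, so that $\kappa=1$. By Theorem 2 the series
\be \label{BPseries}
\frac{\pi^{2s}\mu^s}{\Gamma(s)}\sum_{m\ge-1}c(m)\sum_{\substack{\langle k,n\rangle=-m\\ \cM+2m>0}}G^{3,0}_{0,3}\big(0,0,-s;\,\pi^3\mu(\cM+2m)\big)
\ee
of section 5.1 in \cite{BP} diverges for all $T,U$ and all $s,\mu>0$. The terms with $m=0$ converge absolutely and all others are positive, so no reordering helps.

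The only chiral polar state is $\lambda=0$, $m=-1$. The massless states are $\lambda=0$, $m=0$, together with the vectors that have $\lambda_-=0$ and $Q(\lambda)=1$, paired with $m=-1$. Let $N_0$ be the number of these vectors. It vanishes away from the points of enhanced symmetry. Theorem 4 then gives, at every point of moduli space,
\begin{align}
R_\mu(j\Theta_{d,d},s)={}&\lim_{\delta\to0^+}\sum_{m\ge-1}c(m)\!\!\sum_{\substack{\langle k,n\rangle=-m\\ \cM+2m>0}}\int_0^\infty y^{d/2-2}e^{-\pi(\cM+2m)y}\,\sigma_\mu(y)\,\chi_\delta(y)\,dy\nonumber\\
&+\big(c(0)+N_0\big)\CT_{\rho=d/2}\cZ(\rho)+\CT_{\rho=d/2}\cK_1(\rho)\;.\label{jlift}
\end{align}
The last term is absent for odd $d$. To evaluate it for $d=2$, put $\rho=1-\epsilon$. One integration by parts in \eqref{Psi} gives
\[
\Psi(2\epsilon,1+\epsilon-s;x)=1+2\epsilon\big(\gamma_E+\ell_s(x)\big)+O(\epsilon^2)\;,\qquad
\ell_s(x)=-\int_0^\infty\log r\;\partial_r\Big[\frac{e^{-xr}}{(1+r)^s}\Big]dr\;.
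\]
Therefore, with $x_c=\pi\mu c^2$,
\be
\CT_{\rho=1}\cK_1(\rho)=\frac{\pi^s}{\Gamma(s)}\sum_{c\ge1}\frac{S(0,1;c)}{c^{2s}}\,e^{-x_c}\big[\log4\pi+\gamma_E+2\ell_s(x_c)\big]\;,
\ee
where $S(0,1;c)$ is the M\"obius function. At $s=1$ we have $\ell_1(x)=-\gamma_E-\log x-e^x\Ei_1(x)$, and so
\be \label{K1}
\CT_{\rho=1}\cK_1(\rho)\Big|_{s=1}=\pi\sum_{c\ge1}\frac{S(0,1;c)}{c^2}\Big[e^{-x_c}\Big(\log\frac{4\pi}{x_c^2}-\gamma_E\Big)-2\,\Ei_1(x_c)\Big]\;.
\ee
Equations \eqref{jlift}, \eqref{Z1} and \eqref{K1} give the massive $j$-lift at $d=2$, $s=1$ in full. By Theorem 5, the finite part of \eqref{BPseries} with $\cM+2m\le\mu^2$, together with the massless term, reproduces the lift up to $O(\mu^Ae^{-\pi\mu})$.

\subsection{A check without the theta function}

In section 5.1 of \cite{BP} the authors also consider the simpler integral of $j\,\cE_{s,\mu}$, for which formal unfolding leaves only the term with $c(0)$. Here $\lm$ is empty, and Theorem 3 gives
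\be \label{jonly}
R_\mu(j,s)=c(0)\CT_{\rho=0}\cZ(\rho)-\frac{4\pi^{s+1}}{\Gamma(s)}\sum_{c\ge1}\frac{S(0,1;c)}{c^{2s}}\,e^{-\pi\mu c^2}\,\Psi(2,2-s;\pi\mu c^2)\;.
\ee
Formal unfolding misses the second term, which is nonzero and exponentially small at large $\mu$.

At $\mu=0$ and for $J=j-c(0)$, \eqref{Kzero} predicts
\be \label{Jcheck}
R_0(J,s)=-\frac{4\pi}{s(s-1)\,\xi(2s)}\;.
\ee
This can be confirmed independently. Since $J$ is harmonic and $E_s$ has Laplace eigenvalue $s(s-1)$, Green's formula gives
\[
s(s-1)\int_{\cF_L}JE_s\,\meas=\int_{-1/2}^{1/2}\big(J\,\partial_{\tau_2}E_s-E_s\,\partial_{\tau_2}J\big)\Big|_{\tau_2=L}d\tau_1\;.
\]
As $L\to\infty$, only the pairing of $q^{-1}$ with the first Fourier mode of $E_s$ survives. That mode is asymptotic to $q/\xi(2s)$, so the right side tends to $-4\pi/\xi(2s)$, in agreement with \eqref{Jcheck}.

\section{Conclusions and Outlook}
\label{conclusions}

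We have evaluated the massive theta lift for all even lattices and all weakly holomorphic forms. Whatever the order of the pole, the answer is fixed by the level-matched states and finitely many non-decaying ones. We mention three directions that remain open.

The Borel variable has a geometric meaning. The theta function of a circle of radius $R$ is $R\,(1+2\sum_{k\ge1}P_{k^2R^2})$, so $t$ plays the role of the squared radius of an auxiliary circle. This suggests viewing the massive lift on $O(b^+,b^-)$ as a period of the ordinary singular lift on $O(b^++1,b^-+1)$. It would be interesting to combine this with the $SL(3)$ description of \cite{BP2}, as a step toward the representation-theoretic interpretation asked for in \cite{BP}.

We have continued $\cB$ only in $\re t>0$. The points $t_v^\pm/c^2$ make sense for every state with $h_v<0$, including decaying ones, and then lie in the left half-plane. We expect these to be the further singularities of $\cB$ in the plane cut along the negative axis, but we have not proved this.

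Finally, we assumed $\bar h_v\ge0$, which holds for every theta lift of a weakly holomorphic form. The bosonic string has poles in both $q$ and $\bar q$. There the prescription \eqref{Rdef} must be replaced by a contour deformation as in \cite{BCEHM}, and one may ask whether an analog of \eqref{main} holds.

\appendix

\section{Bounds on the Borel transform}
\label{bounds}

Fix a closed disc of values of $\epsilon$, centered at $0$ and large enough to contain an open set on which $\re(3/2-\alpha_v+\epsilon)>1$ for all $v\in\nd$. The disc, and hence every exponent $A$ in this appendix, depends only on $F$. Put $\nu=3/2-\alpha_v+\epsilon$. We show that $I_v^\pm(t,\epsilon)$ is holomorphic in $\epsilon$, with
\be \label{Ibound}
I_v^\pm(t,\epsilon)\ll|\arg t|^{-A}\big(1+|t|^{-A}\big)e^{-\eta|t|}\qquad(t\in\cT_\pm)\;.
\ee
We also show that the factor $|\arg t|^{-A}$ can be dropped in the two situations where we rotated a contour away from the positive axis.

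We need two bounds on the exponential integral, uniform for $\nu$ in a compact set. On the principal branch, the defining integral gives
\be \label{E1}
\Ei_\nu(\zeta)\ll e^{-\re\zeta}\qquad(\re\zeta\ge1)\;.
\ee
On the sheets with $|\arg\zeta|\le2\pi$ we have
\be \label{E2}
\Ei_\nu(\zeta)\ll\big(|\zeta|+|\zeta|^{-1}\big)^A\qquad(\re\zeta\ge-2\pi\kappa)\;.
\ee
To see \eqref{E2}, compute $\zeta^{\nu-1}\int_\zeta^\infty x^{-\nu}e^{-x}dx$ along the path that goes radially to the unit circle, along the circle to $1$, and then to $+\infty$. On this path $e^{-x}$ is bounded. The same formula shows that $\Ei_\nu$ is entire in $\nu$.

Let $|\arg t|\le2\vartheta$ and $\zeta=\pi D_v(c^2t)$. By \eqref{Dv}, $\re D_v(c^2t)\ge c^2|t|/\sqrt2-2\kappa$. Choose $C_0$ so large that this exceeds $c^2|t|/2\ge1$ whenever $c^2|t|>C_0$. For these $c$ we are on the principal branch. By \eqref{E1} they contribute $\ll|t|^{-1/2}\sum_ce^{-\pi c^2|t|/2}$, which satisfies \eqref{Ibound} without the factor $|\arg t|^{-A}$.

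There remain at most $\sqrt{C_0/|t|}$ terms, and none if $|t|>C_0$. They have $|\zeta|\ll1/|t|$. By \eqref{E2} it suffices to control $\arg\zeta$ and to bound $|\zeta|$ from below.

\smallskip
{\bf Case 1: $v\notin\ch$.} If $v\in V_0$, then $D_v(t)=t$. Otherwise $\bar h_v>0$. With $\theta_v=\arg t_v^+\le\pi/2$ we have $h_v+\bar h_v=-|n_v|\cos\theta_v$, and hence
\[
\re D_v(t)\ge\Big(|t|+\frac{n_v^2}{|t|}\Big)\big(\cos2\vartheta-\cos\theta_v\big)\;.
\]
In both cases $\re\zeta\ge\eta|t|$ on the whole sector $|\arg t|\le2\vartheta$. So $I_v$ is holomorphic there, $I_v^\pm=I_v$, and \eqref{Ibound} holds without the factor $|\arg t|^{-A}$.

\smallskip
{\bf Case 2: $v\in\ch$.} Now $\zeta=\pi u^2$, where $u=u(c^2t)$ satisfies
\[
\im u=\Big(c\sqrt{|t|}+\frac{N_v}{c\sqrt{|t|}}\Big)\sin\frac{\arg t}2\;.
\]
On $\cT_\pm$ this gives $0<\pm\arg u<\pi$ and $|u|\ge2\sin(|\arg t|/2)$, which proves \eqref{Ibound}. Suppose in addition that $\nu$ is fixed and not an integer, with $\re\nu>1$. Then \eqref{Eseries} shows that $\Ei_\nu(\zeta)$ is bounded and continuous as $\zeta\to0$. So $I_v^\pm$ extends continuously to the positive axis, and again the factor $|\arg t|^{-A}$ can be dropped.

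\smallskip
Finally, \eqref{Bbound} follows by inserting \eqref{Bcirc}, \eqref{Ibound}, \eqref{E1} and \eqref{E2} in \eqref{Bcont}.

\section{Truncating the level-matched series}
\label{truncation}

Here we prove Theorem 5. Constants may depend on $F$ and $s$, but not on $\mu\ge1$. We set
\[
H=\frac{\mu^2}{4\kappa^3}\;,\qquad t_0=\kappa\Big(1+\frac1\mu\Big)\;,\qquad\theta=\frac\vartheta\mu\;.
\]
Since $N_v\le\kappa$, \eqref{Kdef} and Cauchy's formula on a small circle around $\rho=\alpha_v$ show that the chiral terms of $\Pi$ are $O(\mu^Ae^{-\pi\mu/\kappa})$. By Theorem 3 it remains to compare $\cS_\pm$ with the truncated series.

Deform the contour in \eqref{Spm} to the segment from $0$ to $t_0e^{\pm i\theta}$, followed by the circular arc to $t_0$ and then the real axis. On the segment, \eqref{Bbound} gives $\cB^\pm\ll\mu^A|t|^{-A}$. On the arc we have $\re\sqrt t-\sqrt\kappa\ge\eta/\mu$, so \eqref{kbound} and \eqref{growth} give $\cB^\pm\ll\mu^A$. On both pieces $|t|\le t_0$ and $\mu\cos\arg t\ge\mu-\frac12$, so that
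\[
|e^{-\pi\mu/t}|\le e^{-\pi(\mu-1)/t_0}\,e^{-\pi/(2|t|)}\ll e^{-\pi\mu/\kappa}\,e^{-\pi/(2|t|)}\;.
\]
It follows that $\cS_\pm=\int_{t_0}^\infty w\,\cB\,dt+O(\mu^Ae^{-\pi\mu/\kappa})$.

For $t\ge t_0$ we may integrate \eqref{Bdef} term by term. With all sums running over $\lm$,
\be \label{diff}
\int_{t_0}^\infty w\,\cB\,dt-\sum_{h_v\le H}a_v\cG_v
=\sum_{h_v>H}a_v\int_{t_0}^\infty w\,k_v\,dt-\sum_{h_v\le H}a_v\int_0^{t_0}w\,k_v\,dt\;.
\ee
By \eqref{kbound}, each integrand on the right, including the factor $a_v$, is $\ll(h_v+t+t^{-1})^Ae^{-\phi}$, where
\[
\phi=\frac{\pi\mu}t+4\pi\sqrt{h_v}\,\big(\sqrt t-\sqrt\kappa\,\big)
=\frac{\pi\mu}\kappa+\pi\mu\,g(t)+4\pi\big(\sqrt{h_v}-\sqrt H\,\big)\big(\sqrt t-\sqrt\kappa\,\big)
\]
and
\[
g(t)=\frac1t+\frac{2\sqrt t}{\kappa^{3/2}}-\frac3\kappa\;.
\]
The inequality of arithmetic and geometric means gives $g\ge0$. Hence $e^{-\pi\mu g}\le e^{-\pi g}$, which is integrable against any power of $t$.

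In the second sum of \eqref{diff}, the last term of $\phi$ is at least $-4\pi\sqrt H(\sqrt{t_0}-\sqrt\kappa)\ge-\pi/\kappa$, and there are $O(\mu^A)$ states. In the first sum it is at least $\eta(\sqrt{h_v}-\sqrt H)/\mu$, and \eqref{growth} gives
\[
\sum_{h_v>H}h_v^A\,e^{-\eta(\sqrt{h_v}-\sqrt H)/\mu}\ll\mu^{A'}
\]
for some $A'$. Both sums in \eqref{diff} are therefore bounded by a power of $\mu$ times $e^{-\pi\mu/\kappa}$, which proves \eqref{trunc}. \hfill$\square$

\end{document}
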